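\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\renewenvironment{proof}{\noindent\textbf{Proof:}}{\qed\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cX}{\mathcal X}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\large\bfseries On Hardy--Sobolev--Maz'ya Levels for the $p$-Laplacian\\ at the Optimal Hardy Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
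We prove the existence of extremals for the $L^p$ Hardy--Sobolev--Maz'ya inequality in $\R^n$, with the optimal Hardy constant and a singular subspace of codimension $k$, where $1\le k<n$, $1<p<n$ and $p\ne k$. Extremals exist for every subcritical exponent, and for the Sobolev exponent whenever $k>p$ or $n\ge p^2$. For $p=2$ these are the conditions of Tertikas and Tintarev. For all remaining parameters, compactness of minimizing sequences is shown to be equivalent to a strict gap below the Euclidean Sobolev constant.

For $p\neq2$ the energy is not a power of a Hilbert norm and has no spectral representation. We separate frequencies by local averaging and recenter the bounded-frequency part by isometries. A quadratic growth bound for the $L^p$ mass of balls then allows us to split the energy in space and in amplitude. The same proof gives extremals for $L^p$ Poincar\'e--Sobolev inequalities on all symmetric spaces of noncompact type and all Damek--Ricci spaces.

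\tableofcontents

\section{Introduction and Main Results}

This paper is concerned with the attainability of the Hardy--Sobolev--Maz'ya level of the $p$-Laplacian,
\begin{equation}\label{level}
H_{n,k,p}(q):=\inf_{u\in C_c^\infty(\Omega_k)\setminus\{0\}}
\frac{\displaystyle\int_{\Omega_k}|\nabla u|^p\,dx-\Bigl|\frac{k-p}{p}\Bigr|^p\int_{\Omega_k}\frac{|u|^p}{|y|^p}\,dx}
{\Bigl(\displaystyle\int_{\Omega_k}|y|^{\beta}|u|^q\,dx\Bigr)^{p/q}} .
\end{equation}
Here $1\le k\le n-1$ and $x=(y,z)\in\R^k\times\R^{n-k}$. The domain is the half-space $\Omega_1=\{y>0\}$ if $k=1$, and $\Omega_k=\{y\ne0\}$ if $k\ge2$. The exponents satisfy
\[
1<p<n,\qquad p\ne k,\qquad p<q\le p^*:=\frac{np}{n-p},\qquad \beta:=\frac{q(n-p)}p-n,
\]
so that $\beta=0$ when $q=p^*$. All functions are real-valued. The coefficient of the Hardy term is the optimal one, and the quotient is invariant under
\begin{equation}\label{sym}
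u\mapsto \tau^{\frac{n-p}p}u(\tau Oy,\tau z+z_0),\qquad \tau>0,\quad z_0\in\R^{n-k},\quad O\in SO(k).
\end{equation}

At the optimal Hardy constant, a bound on the numerator of \eqref{level} does not bound its two terms separately, so we first specify what attainment means. With $\kappa=(k-p)/p$, the function
\begin{equation}\label{eucdens}
|\nabla u|^p+(p-1)|\kappa|^p\frac{|u|^p}{|y|^p}+p|\kappa|^{p-2}\kappa\,\frac{|u|^{p-2}u\;y\cdot\nabla_yu}{|y|^p}
\end{equation}
is nonnegative and differs from the integrand of the numerator by a divergence. We call its integral the \emph{energy} of $u$. The \emph{energy space} consists of the $L^p_\loc$ limits of sequences in $C_c^\infty(\Omega_k)$ with bounded energy. For $p=2$ this is the usual Hilbert completion. We shall see that the infimum is unchanged on this space, and attainment always refers to it.

Extremals of \eqref{level} give positive weak solutions of
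\begin{equation}\label{EL}
-\Delta_pu-\Bigl|\frac{k-p}p\Bigr|^p\frac{u^{p-1}}{|y|^p}=|y|^\beta u^{q-1}\quad\text{in }\Omega_k .
\end{equation}
In the critical case the decisive question is whether
\begin{equation}\label{gap}
H_{n,k,p}(p^*)<S_{n,p}:=\inf_{f\in C_c^\infty(\R^n)\setminus\{0\}}\frac{\|\nabla f\|_p^p}{\|f\|_{p^*}^p}.
\end{equation}

\subsection{The Quadratic Case and the $L^p$ Inequalities}

When $p=2$, the positivity of \eqref{level} is due to Maz'ya \cite{Mazya}, and attainment is well understood.
\begin{itemize}
\item Tertikas and Tintarev \cite{TT} proved that $H_{n,k,2}(2^*)$ is attained if $k\ge3$, and if $k=1$ and $n\ge4$.
\item Benguria, Frank and Loss \cite{BFL} proved that $H_{3,1,2}(6)=S_{3,2}$ and that this level is not attained.
\item For $k=1$ the problem is conformally equivalent to a Poincar\'e--Sobolev problem at the bottom of the spectrum of $\mathbb H^n$. It was studied in this form by Mancini and Sandeep \cite{MS}.
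\end{itemize}
Endpoint attainment has recently been extended to higher integer orders by Lu and Tao \cite{LT}, and to fractional orders by H.~Chen and R.~Chen \cite{CC}. All these results concern quadratic energies.

When $p\ne2$, most of the work has been on the validity of the inequality. The range $p\ge2$ is treated by Filippas, Maz'ya and Tertikas \cite{FMT} and by Frank and Loss \cite{FL}. For the distance to the boundary, the range $1<p<2$ was obtained by Banerjee, Kijaczko and Sahu \cite{BKS}. Extremals for the cylindrical inequality without a Hardy term were found by Badiale and Tarantello \cite{BT}. We know of no attainment result for \eqref{level} with $p\ne2$. This is the problem addressed here.

\subsection{Levels of the $p$-Laplacian}

Our main result extends the theorem of Tertikas and Tintarev to general $p$.

\begin{theorem}\label{thm:HSM}
Let $1\le k\le n-1$, $1<p<n$, $p\ne k$ and $p<q\le p^*$. Then $H_{n,k,p}(q)>0$, and the following statements hold.
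\begin{enumerate}
\item[(i)] (Subcritical case) If $q<p^*$, then $H_{n,k,p}(q)$ is attained.
\item[(ii)] (Critical case) If $k>p$ or $n\ge p^2$, then \eqref{gap} holds and $H_{n,k,p}(p^*)$ is attained.
\item[(iii)] For $q=p^*$ and arbitrary $n,k,p$ as above, \eqref{gap} holds if and only if every normalized minimizing sequence is precompact in $L^{p^*}$ up to the maps \eqref{sym}. In that case the level is attained.
\end{enumerate}
Whenever the level is attained, \eqref{EL} has a positive weak solution in the energy space.
\end{theorem}

\begin{remark}
For $p=2$, the hypothesis of (ii) is exactly that of \cite{TT}, and by \cite{BFL} it cannot be omitted. When $k<p$ and $n<p^2$, Theorem~\ref{thm:HSM} settles the subcritical case, but in the critical case it only reduces compactness to \eqref{gap}. We do not decide \eqref{gap} throughout this range.
\end{remark}

Next, let $M$ be a Riemannian symmetric space of noncompact type and put $h=2|\rho|$, where $\rho$ is the half-sum of the positive restricted roots, counted with multiplicity. Alternatively, let $M$ be a Damek--Ricci space and let $h$ be the homogeneous dimension of its nilpotent part. In either case $h^2/4$ is the bottom of the $L^2$ spectrum, and $h=n-1$ for $\mathbb H^n$. Writing $\mu$ for the Riemannian volume, set
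\begin{equation}\label{PS}
P_{M,p}(q):=\inf_{U\in C_c^\infty(M)\setminus\{0\}}
\frac{\int_M|\nabla U|^p\,d\mu-(h/p)^p\int_M|U|^p\,d\mu}{\|U\|_q^p}.
\end{equation}

\begin{theorem}\label{thm:PS}
Let $n=\dim M$ and $1<p<n$. Then $P_{M,p}(q)$ is positive and attained under either of the following assumptions:
\begin{enumerate}
\item[(i)] (Subcritical case) $p<q<p^*$;
\item[(ii)] (Critical case) $q=p^*$, $p<2$ and $n\ge p^2$.
\end{enumerate}
In both cases $-\Delta_pU-(h/p)^pU^{p-1}=U^{q-1}$ has a positive weak solution in $L^q(M)$.
\end{theorem}

Some upper bound on $p$ is to be expected in (ii). Indeed, Nguyen \cite{Nguyen} showed that $P_{\mathbb H^n,p}(p^*)=S_{n,p}$ for $n\ge4$ and $\frac{2n}{n-1}\le p<n$.

Both theorems follow from one result. We work under the following hypothesis.
\begin{quote}
(H) $M$ is a connected Riemannian manifold of dimension $n$, $G$ is a transitive group of isometries, and $e$ is a $G$-invariant unit vector field with $\operatorname{div}e=-h$ for a constant $h>0$.
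\end{quote}
For $1<p<n$ and $\kappa\in\R\setminus\{0\}$, put $\sigma:=h/p$ and
\begin{equation}\label{Q}
\cQ(U):=\int_M\Bigl(|\nabla U-(\kappa+\sigma)Ue|^p-|\kappa|^p|U|^p\Bigr)d\mu,
\qquad
\Lambda(q):=\inf_{U\in C_c^\infty(M)\setminus\{0\}}\frac{\cQ(U)}{\|U\|_q^p}.
\end{equation}
The corresponding energy space $\cX$ is introduced in Definition~\ref{def:X}.

\begin{theorem}\label{thm:gen}
Assume (H), $1<p<n$, $\kappa\ne0$ and $p<q\le p^*$. Then $\Lambda(q)>0$ and $\Lambda(p^*)\le S_{n,p}$.
\begin{enumerate}
\item[(i)] Suppose that $q<p^*$, or that $q=p^*$ and $\Lambda(p^*)<S_{n,p}$. Let $U_j\in\cX$ satisfy $\|U_j\|_q=1$ and $\cQ(U_j)\to\Lambda(q)$. Then there are $g_j\in G$ such that a subsequence of $U_j\circ g_j$ converges in $L^q(M)$ to a minimizer $U\in\cX$.
\item[(ii)] If $q=p^*$ and $\Lambda(p^*)=S_{n,p}$, the conclusion of (i) fails for some minimizing sequence.
\end{enumerate}
\end{theorem}

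\noindent\textbf{Unsolved problems:}
\begin{quote}
(i) For $k<p$ and $n<p^2$, determine exactly when \eqref{gap} holds. In particular, is $H_{3,1,p}(p^*)$ attained for every $p<2$?

(ii) Decide whether $P_{M,2}(2^*)=S_{n,2}$ on the complex hyperbolic spaces of complex dimension at least two.
\end{quote}

\noindent\textbf{Comments on the main difficulties.}
Our starting point is the nonvanishing argument of Chen and Chen \cite[Section~4.3]{CC}. They observe that the bounded-frequency part of a function can be evaluated at a point continuously in the endpoint energy. They use the strict gap to keep mass in that part, and recenter it by an isometry. Their proof rests on the Helgason transform and on the splitting of a Hilbert norm under weak convergence. Neither is available for $p\ne2$.

We replace the spectral cutoff by averaging over small balls, applied after small values have been removed. For the splitting, the obstacle is that the energy density vanishes on some nonzero pairs $(U,\nabla U)$, and adding such a pair to another one changes the density of the latter. Hence the density does not satisfy the hypothesis of the Brezis--Lieb lemma \cite{BL}. Cutoffs are also delicate, since the energy does not control the $L^p$ norm. We overcome this with the estimate
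\[
\int_{B_L}|U|^p\,d\mu\le CL^2\cQ(U),\qquad L\ge1,
\]
whose exponent $2$ is the same for every $p$. It is exactly what is needed for logarithmic cutoffs, as in the parabolicity criterion of Cheng and Yau \cite{CY}. The conclusion then follows from strict subadditivity, in the manner of Lions \cite{Lions}.

\smallskip
Section~2 describes the two geometric models and the energy density. Section~3 contains the endpoint estimates and the strict gaps. In Section~4 we construct the energy space and prove the three theorems. The pointwise inequalities for the density are verified in the Appendix.

\section{Geometric and Analytic Preliminaries}

Throughout we assume (H). Unless otherwise stated, integrals are over $M$ with respect to $\mu$. Constants may depend on $M$, $e$, $p$ and $\kappa$, and further dependence is shown by subscripts. We fix $o\in M$ and write $B_L=B_L(o)$.

\subsection{The Two Models}\label{sec:models}

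On $\Omega_k$ take the metric $|y|^{-2}dx^2$, so that $d\mu=|y|^{-n}dx$. The maps $(y,z)\mapsto(\tau Oy,\tau z+z_0)$ form a transitive group of isometries. They preserve the unit field $e=y\cdot\nabla_y$, whose divergence is $k-n$. Thus (H) holds with $h=n-k$. For $\kappa=(k-p)/p$ we have $\kappa+\sigma=(n-p)/p$. The substitution $U=|y|^{(n-p)/p}u$ gives
\[
|\nabla u|^pdx=|\nabla U-(\kappa+\sigma)Ue|^pd\mu,\qquad
\frac{|u|^p}{|y|^p}dx=|U|^pd\mu,\qquad
|y|^\beta|u|^qdx=|U|^qd\mu,
\]
with Euclidean quantities on the left and Riemannian ones on the right. Hence $\Lambda(q)=H_{n,k,p}(q)$, and composition with $G$ corresponds to \eqref{sym}.

A symmetric space of noncompact type is isometric to its Iwasawa group $NA$ with a left-invariant metric. Its volume in the coordinates $\mathbf n\exp H$ is $\exp(-2\rho(H))\,d\mathbf n\,dH$; see \cite{Helgason}. Let $G=NA$, and let $e$ be the left-invariant field generated by the unit vector dual to $\rho/|\rho|$. Then $\operatorname{div}e=-2|\rho|$. The same construction applies to a Damek--Ricci space, where $\dim A=1$. In both cases, the choice $\kappa=-\sigma$ gives $\Lambda(q)=P_{M,p}(q)$.

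\subsection{Sobolev Inequality and Local Averages}

Being homogeneous, $M$ is complete, has bounded curvature and has positive injectivity radius. The volume of a ball depends only on its radius, and $\mu(B_L)\le C\exp(CL)$. On such a manifold, Aubin's inequality (\cite{Aubin}, \cite[Chapter~7]{Hebey}) states that for every $\delta>0$,
\begin{equation}\label{aubin}
S_{n,p}\|f\|_{p^*}^p\le(1+\delta)\|\nabla f\|_p^p+C_\delta\|f\|_p^p,\qquad f\in W^{1,p}(M).
\end{equation}
In particular, $W^{1,p}(M)\subset L^b(M)$ for $p\le b\le p^*$.

The bounded-frequency part of $f$ will be
\[
A_\eps f(x):=\frac1{\mu(B_\eps)}\int_{B_\eps(x)}f .
\]
The kernel is symmetric and has integral one, so $A_\eps$ is a contraction on every $L^r$. It commutes with $G$. For all sufficiently small $\eps$,
\begin{equation}\label{pseudo}
\|f-A_\eps f\|_p\le C\eps\|\nabla f\|_p .
\end{equation}
Indeed, $A_\eps$ fixes constants, so the Poincar\'e inequality on $B_{2\eps}(x)$ gives
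\[
\int_{B_\eps(x)}|f-A_\eps f|^p\le C\eps^p\int_{B_{2\eps}(x)}|\nabla f|^p.
\]
Integrating in $x$ and using $\mu(B_{2\eps})\le C\mu(B_\eps)$ yields \eqref{pseudo}.

\subsection{The Energy Density}

Let $\cD$ be the space of compactly supported functions in $W^{1,p}(M)$. By mollification, $\Lambda(q)$ is also the infimum over $\cD\setminus\{0\}$. By (H),
\begin{equation}\label{div}
\int e\cdot\nabla f=h\int f\quad\text{for compactly supported }f\in W^{1,1}(M).
\end{equation}
For $s\in\R$ and a tangent vector $\xi$, put
\[
R(s,\xi):=|\xi-\kappa se|^p-|\kappa s|^p+p|\kappa s|^{p-2}\kappa s\,e\cdot\xi .
\]
This function is convex in $\xi$, and $R(\lambda s,\lambda\xi)=|\lambda|^pR(s,\xi)$ for $\lambda\in\R$. For $U\in W^{1,p}_\loc$, define
\[
XU:=\nabla U-\sigma Ue,\qquad \cR[U]:=R(U,XU).
\]
Then $\cR[|U|]=\cR[U]$ almost everywhere, and
\begin{equation}\label{null}
\cR[U]=|\nabla U-(\kappa+\sigma)Ue|^p-|\kappa|^p|U|^p+|\kappa|^{p-2}\kappa\bigl(e\cdot\nabla|U|^p-h|U|^p\bigr).
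\end{equation}
By \eqref{div}, $\cQ(U)=\int\cR[U]$ for $U\in\cD$. In the first model, $\cR[U]\,d\mu$ is \eqref{eucdens} times $dx$. This ground state representation and part (i) of the next lemma are standard; see \cite{PTT}.

\begin{lemma}\label{lem:R}
Let $U\in W^{1,p}_\loc$ and $\delta\in(0,1)$.
\begin{enumerate}
\item[(i)] One has $C^{-1}R(s,\xi)\le|\xi|^2(|\xi|+|s|)^{p-2}\le CR(s,\xi)$, the middle term being $0$ if $\xi=0$.
\item[(ii)] One has $\cR[U]\le(1+\delta)|\nabla U|^p+C_\delta|U|^p$ and $|\nabla U|^p\le(1+\delta)\cR[U]+C_\delta|U|^p$.
\item[(iii)] If $\zeta$ is Lipschitz, $0\le\zeta\le1$ and $|\nabla\zeta|\le1$, then
\[
\cR[\zeta^2U]\le(1+\delta)\zeta^{2p}\,\cR[U]+C_\delta|U|^p|\nabla\zeta|^2 .
\]
\end{enumerate}
\end{lemma}

We shall often truncate a nonnegative $U\in\cD$ at a height $T>0$. On $\{U>T\}$, the density of $\min\{U,T\}$ equals $T^pR(1,-\sigma e)$. Hence
\begin{equation}\label{trunc}
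\cQ(\min\{U,T\})\le\int_{\{U\le T\}}\cR[U]+CT^p\mu(\{U>T\}).
\end{equation}

\section{Endpoint Estimates and Strict Gaps}

\subsection{Endpoint Estimates}

We begin with bounded functions. The factor $(b-p)^{-2}$ below is the source of the quadratic growth bound.

\begin{lemma}\label{lem:bounded}
If $V\in\cD$, $0\le V\le T$ and $p<b\le p^*$, then
\[
\int V^b\le\frac{C}{(b-p)^2}\,T^{b-p}\cQ(V),
\]
where $C$ does not depend on $b$.
\end{lemma}

\begin{proof}
For $s\ge0$ and $0<\delta\le1$ we claim that
\begin{equation}\label{young}
s^{p-1}|\xi|\le\delta s^p+C\delta^{-1}R(s,\xi).
\end{equation}
This is clear if $|\xi|\le\delta s$. If $\delta s<|\xi|\le s$, the left side is at most $\delta^{-1}s^{p-2}|\xi|^2$. If $|\xi|>s$, it is at most $|\xi|^p$. In the last two cases Lemma~\ref{lem:R}(i) proves the claim.

Applying \eqref{div} to $V^b$, and then \eqref{young}, we find
\[
\frac{\sigma(b-p)}b\int V^b=-\int V^{b-1}e\cdot XV\le\delta\int V^b+C\delta^{-1}T^{b-p}\cQ(V).
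\]
It remains to take $\delta=\min\{1,\sigma(b-p)/(2b)\}$.
\end{proof}

The next inequality overlaps with the results of \cite{FMT,FL,BKS} in the first model. We prove it for all $p$ and $\kappa$ at once.

\begin{proposition}\label{prop:embed}
For $p<b\le p^*$ and $U\in\cD$, one has $\|U\|_b^p\le C_b\cQ(U)$.
\end{proposition}

\begin{proof}
We may assume that $U\ge0$ and $\|U\|_b=1$. For $T>0$, put $V=\min\{U,T\}$ and $W=(U-T/2)_+$. Since $\int_{\{U>T/2\}}U^p\le(T/2)^{p-b}$, the Sobolev embedding and Lemma~\ref{lem:R}(ii) give
\[
\int_{\{U>T\}}U^b\le2^b\|W\|_b^b\le C_b\bigl(\cQ(U)+T^{p-b}\bigr)^{b/p}.
\]
By Lemma~\ref{lem:bounded} and \eqref{trunc},
\[
\int V^b\le C_b\Bigl(T^{b-p}\cQ(U)+\int_{\{U>T\}}U^b\Bigr).
\]
Adding these estimates, we obtain
\[
1\le C_b\Bigl(T^{b-p}\cQ(U)+\bigl(\cQ(U)+T^{p-b}\bigr)^{b/p}\Bigr).
\]
Fix $T$ so large that $C_b(2T^{p-b})^{b/p}\le\frac12$. Then either $\cQ(U)\ge T^{p-b}$, or the last inequality gives $\cQ(U)\ge T^{p-b}/(2C_b)$.
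\end{proof}

\begin{proposition}\label{prop:ball}
For $U\in\cD$ and $L\ge1$,
\begin{equation}\label{ball}
\int_{B_L}\bigl(|U|^p+|\nabla U|^p\bigr)\le CL^2\cQ(U).
\end{equation}
\end{proposition}

\begin{proof}
Assume that $U\ge0$ and $\cQ(U)=1$, and let $b=p+(p^*-p)/L$. Proposition~\ref{prop:embed} with exponent $p^*$ gives
\[
\mu(\{U>1\})\le\int_{\{U>1\}}U^b\le\int U^{p^*}\le C .
\]
Thus $\cQ(\min\{U,1\})\le C$ by \eqref{trunc}, and Lemma~\ref{lem:bounded} yields $\int U^b\le CL^2$. Since $1-p/b\le C/L$ and $\mu(B_L)\le C\exp(CL)$, H\"older's inequality gives
\[
\int_{B_L}U^p\le(CL^2)^{p/b}\mu(B_L)^{1-p/b}\le CL^2 .
\]
The gradient term is then bounded by Lemma~\ref{lem:R}(ii).
\end{proof}

\subsection{Asymptotic Analysis}

The strict gaps come from the test functions of Brezis and Nirenberg \cite{BN}, in their $p$-Laplace form \cite{GV}. By \cite{Aubin,Talenti}, $S_{n,p}$ is attained in $D^{1,p}(\R^n)$ by
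\[
w(x)=\bigl(1+|x|^{\frac p{p-1}}\bigr)^{-\frac{n-p}p}.
\]
Fix a small $r_0>0$ and a radial $\eta\in C_c^\infty(\{|x|<2r_0\})$ with $0\le\eta\le1$ and $\eta=1$ for $|x|\le r_0$. Put
\[
w_\eps(x)=\eps^{-\frac{n-p}p}w(x/\eps),\qquad u_\eps=\eta w_\eps,\qquad\gamma=\frac{n-p}{p-1}.
\]

\begin{lemma}\label{lem:bubble}
Let $n\ge p^2$. Set $\theta_\eps=|\log\eps|$ if $n=p^2$, and $\theta_\eps=1$ otherwise. As $\eps\to0$, with Euclidean norms,
\begin{gather*}
\|\nabla u_\eps\|_p^p=\|\nabla w\|_p^p+O(\eps^\gamma),\qquad
\|u_\eps\|_{p^*}^{p^*}=\|w\|_{p^*}^{p^*}+O(\eps^\gamma),\qquad
\|u_\eps\|_p^p\ge c\,\eps^p\theta_\eps,\\
\int_{\R^n}|x|^2\bigl(|\nabla u_\eps|^p+u_\eps^{p^*}\bigr)dx=O\bigl(\eps^\gamma+\eps^2|\log\eps|\bigr),
\end{gather*}
for some $c>0$. Moreover, $\eps^\gamma=o(\eps^p\theta_\eps)$.
\end{lemma}

\begin{proof}
For $|x|\ge\eps$, the function $w_\eps$ is comparable to $\eps^{\gamma/p}|x|^{-\gamma}$, and $|\nabla w_\eps|\le C\eps^{\gamma/p}|x|^{-\gamma-1}$. Since $p(\gamma+1)=n+\gamma$ and $\gamma p^*=n+\frac n{p-1}>n+\gamma$, it follows that
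\[
|\nabla w_\eps|^p+|\nabla u_\eps|^p+w_\eps^{p^*}\le C\eps^\gamma|x|^{-n-\gamma}\quad\text{for }|x|\ge\eps .
\]
Integration over $|x|\ge r_0$ proves the first two expansions. The integral with weight $|x|^2$ is at most $C\eps^2+C\eps^\gamma\int_\eps^{2r_0}r^{1-\gamma}dr$, which has the stated order.

The ball $|x|\le\eps$ contributes a positive multiple of $\eps^p$ to $\|u_\eps\|_p^p$. If $n=p^2$, then $\gamma=p$ and $u_\eps^p\ge c\,\eps^p|x|^{-n}$ for $\eps\le|x|\le r_0$, which gives the logarithm. If $n>p^2$, then $\gamma>p$. This also proves the last assertion.
\end{proof}

\begin{proposition}\label{prop:gap}
\begin{enumerate}
\item[(i)] If $k>p$ or $n\ge p^2$, then $H_{n,k,p}(p^*)<S_{n,p}$.
\item[(ii)] If $p<2$ and $n\ge p^2$, then $P_{M,p}(p^*)<S_{n,p}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that $n\ge p^2$. Translate $u_\eps$ so that its support lies in a fixed compact subset of $\Omega_k$, on which $|y|^{-p}$ is bounded below. By Lemma~\ref{lem:bubble} and $p\neq k$, the quotient in \eqref{level} is at most $S_{n,p}+O(\eps^\gamma)-c\,\eps^p\theta_\eps$. This is less than $S_{n,p}$ for small $\eps$.

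Suppose instead that $k>p$. The Hardy integral of $w$ is positive. Approximating $w$ in $D^{1,p}(\R^n)$ and applying Fatou's lemma to that integral, we find $\varphi\in C_c^\infty(\R^n)$ whose quotient is less than $S_{n,p}$. Let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Then $\chi(|y|/\eps)\varphi\in C_c^\infty(\Omega_k)$, and
\[
\int_{\R^n}|\varphi|^p\bigl|\nabla[\chi(|y|/\eps)]\bigr|^pdx=O(\eps^{k-p})\to0.
\]
By dominated convergence in the other terms, the quotients of these functions tend to that of $\varphi$.

(ii) Regard $u_\eps$ as a function on $M$ through normal coordinates at $o$. As it is radial, the Riemannian and Euclidean lengths of its gradient agree. Moreover, $d\mu=(1+O(|x|^2))dx$. Thus the quotient in \eqref{PS} is at most
\[
S_{n,p}+O\bigl(\eps^\gamma+\eps^2|\log\eps|\bigr)-c\,\eps^p\theta_\eps .
\]
Since $p<2$, this is less than $S_{n,p}$ for small $\eps$.
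\end{proof}

\section{Attainment of the Levels}

\subsection{Energy Spaces}

\begin{definition}\label{def:X}
The space $\cX$ consists of the $L^p_\loc$ limits of sequences $U_j\in\cD$ with $\sup_j\cQ(U_j)<\infty$. For $U\in\cX$ we put $\cQ(U):=\int\cR[U]$.
\end{definition}

By mollification, the same space is obtained with $C_c^\infty(M)$ in place of $\cD$. The next lemma shows that $\cQ$ is well defined and finite on $\cX$.

\begin{lemma}\label{lem:X}
\begin{enumerate}
\item[(i)] If $U_j\in\cD$ and $\sup_j\cQ(U_j)<\infty$, a subsequence converges in $L^p_\loc$ and almost everywhere. The limit $U$ lies in $W^{1,p}_\loc$ and in $L^b$ for $p<b\le p^*$, and $\cQ(U)\le\liminf\cQ(U_j)$ along that subsequence.
\item[(ii)] There are compactly supported Lipschitz functions $\zeta_\ell$, $\ell\ge1$, with $0\le\zeta_\ell\le1$, $|\nabla\zeta_\ell|\le1$ and $\zeta_\ell=1$ on $B_{2^\ell}$, such that
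\begin{equation}\label{parab}
\int|U|^p|\nabla\zeta_\ell|^2\to0\quad\text{for every }U\in\cX .
\end{equation}
\item[(iii)] If $U\in\cX$, then $\zeta_\ell^2U\to U$ in $L^q$ and $\cQ(\zeta_\ell^2U)\to\cQ(U)$. Consequently, $\cQ(U)\ge\Lambda(q)\|U\|_q^p$ on $\cX$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{ball} and Rellich's theorem, a subsequence converges weakly in $W^{1,p}_\loc$, strongly in $L^p_\loc$ and almost everywhere. Proposition~\ref{prop:embed} and Fatou's lemma give $U\in L^b$. On each ball, the integral of the first term of \eqref{null} is weakly lower semicontinuous. The integrals of the other terms converge, because $|U_j|^{p-2}U_j\to|U|^{p-2}U$ in $L^{p/(p-1)}_\loc$. Since $\cR\ge0$, we obtain $\int_{B_L}\cR[U]\le\liminf\cQ(U_j)$ for every $L$.

(ii) Define
\[
\zeta_\ell(x):=\frac1\ell\sum_{i=\ell}^{2\ell-1}\min\bigl\{1,\bigl(2-2^{-i}d(o,x)\bigr)_+\bigr\}.
\]
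The gradient of the $i$th summand has length at most $2^{-i}$, and vanishes outside $B_{2^{i+1}}\setminus B_{2^i}$. If $U\in\cX$, passing to the limit in \eqref{ball} gives $\int_{B_L}|U|^p\le C_UL^2$ for $L\ge1$. Therefore
\[
\int|U|^p|\nabla\zeta_\ell|^2\le\frac1{\ell^2}\sum_{i=\ell}^{2\ell-1}4^{-i}\,C_U\,4^{i+1}=\frac{4C_U}\ell .
\]

(iii) Convergence in $L^q$ follows from dominated convergence. Lemma~\ref{lem:R}(iii) and \eqref{parab} give $\limsup\cQ(\zeta_\ell^2U)\le(1+\delta)\cQ(U)$ for every $\delta\in(0,1)$. On the other hand, $\cQ(\zeta_\ell^2U)\ge\int_{B_{2^\ell}}\cR[U]\to\cQ(U)$. The last assertion follows because $\zeta_\ell^2U\in\cD$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gen}}

We first find a nonzero limit. This is the nonlinear counterpart of the nonvanishing lemma of \cite{CC}.

\begin{lemma}\label{lem:nonvan}
Suppose that $q<p^*$, or that $q=p^*$ and $\Lambda(p^*)<S_{n,p}$. Let $U_j\in\cD$ satisfy $\|U_j\|_q=1$ and $\cQ(U_j)\to\Lambda(q)$. Then there are $g_j\in G$ such that a subsequence of $U_j\circ g_j$ converges in $L^p_\loc$ and almost everywhere to some $U\in\cX\setminus\{0\}$.
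\end{lemma}

\begin{proof}
Write $F_j=|U_j|$. By Proposition~\ref{prop:embed}, $(F_j)$ is bounded in $L^r$ for every $r\in(p,p^*]$.

\smallskip\noindent\textbf{Step 1: A subcritical norm stays positive.}
We show that $\liminf\|F_j\|_b>0$ for some $b\in(p,p^*)$. If $q<p^*$, take $b=q$. If $q=p^*$, fix any $b\in(p,p^*)$ and suppose that $\|F_j\|_b\to0$ along a subsequence. Then
\[
\int\min\{F_j,1\}^{p^*}\le\|F_j\|_b^b\to0,\qquad\int_{\{F_j>1\}}F_j^p\le\|F_j\|_b^b\to0 .
\]
In particular, $\|(F_j-1)_+\|_{p^*}\to1$. By \eqref{aubin} and Lemma~\ref{lem:R}(ii),
\[
S_{n,p}\|(F_j-1)_+\|_{p^*}^p\le(1+\delta)^2\cQ(F_j)+C_\delta\int_{\{F_j>1\}}F_j^p .
\]
Letting $j\to\infty$ and then $\delta\to0$ gives $S_{n,p}\le\Lambda(p^*)$, a contradiction. Thus we may assume that $\|F_j\|_b\ge3c_0>0$ for all $j$.

\smallskip\noindent\textbf{Step 2: Removal of small values.}
Fix $r\in(p,b)$. Since $\int\min\{F_j,\tau\}^b\le\tau^{b-r}\|F_j\|_r^r$, we can choose $\tau>0$ such that $W_j:=(F_j-\tau)_+$ satisfies $\|W_j\|_b\ge2c_0$ for all $j$. By Lemma~\ref{lem:R}(ii),
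\[
\|W_j\|_{W^{1,p}}^p\le C\bigl(\cQ(F_j)+\tau^{p-b}\|F_j\|_b^b\bigr).
\]
Thus $(W_j)$ is bounded in $W^{1,p}(M)$.

\smallskip\noindent\textbf{Step 3: Separation of frequencies.}
The high-frequency part $W_j-A_\eps W_j$ is $O(\eps)$ in $L^p$ by \eqref{pseudo}. It is also bounded in $L^{p^*}$. Both bounds are uniform in $j$. By interpolation, we may fix $\eps$ so that $\|W_j-A_\eps W_j\|_b\le c_0$ for all $j$. Then
\[
c_0^b\le\|A_\eps W_j\|_b^b\le\|A_\eps W_j\|_\infty^{b-p}\|W_j\|_p^p .
\]
Hence there are $c_1>0$ and $x_j\in M$ with $A_\eps F_j(x_j)\ge A_\eps W_j(x_j)\ge c_1$.

Choose $g_j\in G$ with $g_j(o)=x_j$. The energy is $G$-invariant, so Lemma~\ref{lem:X}(i) gives a subsequential limit $U\in\cX$ of $U_j\circ g_j$. The functional $f\mapsto(A_\eps|f|)(o)$ is continuous on $L^p_\loc$. Therefore $(A_\eps|U|)(o)\ge c_1$, and $U\ne0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:gen}.}
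Proposition~\ref{prop:embed} gives $\Lambda(q)>0$.

For $\varphi\in C_c^\infty(\R^n)\setminus\{0\}$, consider $\varphi_\eps=\eps^{-(n-p)/p}\varphi(\cdot/\eps)$ in normal coordinates at $o$. As $\eps\to0$, we have $\|\varphi_\eps\|_p\to0$, while $\|\nabla\varphi_\eps\|_p$ and $\|\varphi_\eps\|_{p^*}$ tend to the Euclidean norms of $\nabla\varphi$ and $\varphi$. By Lemma~\ref{lem:R}(ii), $\Lambda(p^*)\le S_{n,p}$. If equality holds, a diagonal choice gives a normalized minimizing sequence whose supports have measure tending to zero. No sequence of its translates can converge in $L^{p^*}$, even along a subsequence. This proves (ii).

We turn to (i), and write $\Lambda=\Lambda(q)$. By Lemma~\ref{lem:X}(iii) we may assume that $U_j\in\cD$. By Lemma~\ref{lem:nonvan}, after applying isometries and passing to a subsequence, $U_j\to U\ne0$ in $L^p_\loc$ and almost everywhere. Put
\[
F_j=|U_j|,\qquad F=|U|,\qquad a=\|U\|_q^q\in(0,1].
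\]
We use twice the following fact: as $p<q$, the only $t\in(0,1]$ with $t^{p/q}+(1-t)^{p/q}\le1$ is $t=1$.

\smallskip\noindent\textbf{Step 1: Splitting in space.}
Along a further subsequence, the measures $F_j^q\,d\mu$ converge vaguely to a Radon measure $\nu$. Its mass $m$ satisfies $a\le m\le1$. Apply Lemma~\ref{lem:R}(iii) with $\zeta_\ell$ and with $1-\zeta_\ell$. Since $\zeta_\ell^{2p}+(1-\zeta_\ell)^{2p}\le1$,
\[
\Lambda\bigl(\|\zeta_\ell^2F_j\|_q^p+\|(1-\zeta_\ell)^2F_j\|_q^p\bigr)\le(1+\delta)\cQ(F_j)+2C_\delta\int F_j^p|\nabla\zeta_\ell|^2 .
\]
For fixed $\ell$, the last integral tends to $\int F^p|\nabla\zeta_\ell|^2$ as $j\to\infty$. Moreover,
\[
\|\zeta_\ell^2F_j\|_q^q\to\int\zeta_\ell^{2q}\,d\nu,\qquad
\|(1-\zeta_\ell)^2F_j\|_q^q\to1-\int\bigl(1-(1-\zeta_\ell)^{2q}\bigr)d\nu .
\]
Now let $\ell\to\infty$, using \eqref{parab}, and then let $\delta\to0$. We get $m^{p/q}+(1-m)^{p/q}\le1$, so $m=1$. Hence the measures $F_j^q\,d\mu$ are tight.

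\smallskip\noindent\textbf{Step 2: Splitting in amplitude.}
For $T>0$, put $V_j=\min\{F_j,T\}$ and $Z_j=(F_j-T)_+$. Two applications of Lemma~\ref{lem:R}(ii) give
\[
\cQ(Z_j)\le(1+\delta)^2\int_{\{F_j>T\}}\cR[F_j]+C_\delta\int_{\{F_j>T\}}F_j^p .
\]
We add \eqref{trunc} and use $T^p\mu(\{F_j>T\})\le\int_{\{F_j>T\}}F_j^p\le T^{p-q}$. This yields
\begin{equation}\label{amp}
\Lambda\bigl(\|V_j\|_q^p+\|Z_j\|_q^p\bigr)\le(1+\delta)^2\cQ(F_j)+C_\delta T^{p-q}.
\end{equation}
By Fatou's lemma, $\liminf\|V_j\|_q\ge\|\min\{F,T\}\|_q$. Next, observe that
\[
0\le F_j^q-Z_j^q\le\min\bigl\{F_j^q,\;qTF_j^{q-1}\bigr\}.
\]
These functions are therefore tight by Step~1. They are bounded in $L^{q/(q-1)}$, and hence uniformly integrable. By Vitali's theorem,
\[
\int(F_j^q-Z_j^q)\to\int\bigl(F^q-(F-T)_+^q\bigr)\le a .
\]
Thus $\lim\|Z_j\|_q^q\ge1-a$. In \eqref{amp}, let $j\to\infty$, then $T\to\infty$, and finally $\delta\to0$. We obtain $a^{p/q}+(1-a)^{p/q}\le1$, so $a=1$.

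\smallskip\noindent\textbf{Step 3: Conclusion.}
Since $U_j\to U$ almost everywhere and $\|U_j\|_q=\|U\|_q$, the Brezis--Lieb lemma \cite{BL} gives $U_j\to U$ in $L^q$. By Lemma~\ref{lem:X}(i) and (iii),
\[
\Lambda\le\cQ(U)\le\liminf_{j\to\infty}\cQ(U_j)=\Lambda .
\]
Hence $U$ is a minimizer.\hfill$\Box$

\subsection{Proof of Theorems \ref{thm:HSM} and \ref{thm:PS}}

By Section~\ref{sec:models}, both levels have the form $\Lambda(q)$ with $\kappa\ne0$. Positivity, subcritical attainment and Theorem~\ref{thm:HSM}(iii) follow from Theorem~\ref{thm:gen}. Attainment in the stated critical ranges follows from Theorem~\ref{thm:gen}(i) and Proposition~\ref{prop:gap}.

It remains to derive the equations. Let $U\in\cX$ be a minimizer with $\|U\|_q=1$. Replacing $U$ by $|U|$, we may assume that $U\ge0$. Let $\varphi\in C_c^\infty(M)$ and $t\in\R$. Adding $t\varphi$ to an approximating sequence for $U$ preserves the energy bound, by \eqref{ball} and Lemma~\ref{lem:R}(ii). Thus $U+t\varphi\in\cX$.

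The function $|U+t\varphi|^p-|U|^p$ lies in $W^{1,1}$ and has compact support. By \eqref{div}, the last term of \eqref{null} therefore does not contribute to $\cQ(U+t\varphi)-\cQ(U)$. The function $t\mapsto\cQ(U+t\varphi)-\Lambda(q)\|U+t\varphi\|_q^p$ has a minimum at $t=0$. Differentiating, and writing $Y=\nabla U-(\kappa+\sigma)Ue$, we get
\[
\int|Y|^{p-2}Y\cdot\bigl(\nabla\varphi-(\kappa+\sigma)\varphi e\bigr)-|\kappa|^p\int U^{p-1}\varphi=\Lambda(q)\int U^{q-1}\varphi .
\]
After multiplying $U$ by $\Lambda(q)^{1/(q-p)}$, this is the weak form of \eqref{EL} in the first model, and of the equation in Theorem~\ref{thm:PS} in the second. In each case the solution is a nonzero, nonnegative supersolution of the $p$-Laplace equation on a connected manifold. It is positive by the weak Harnack inequality \cite{Trudinger}.\hfill$\Box$

\begin{remark}
Theorem~\ref{thm:gen} also covers the weighted energies
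\[
\int_{\Omega_k}|y|^\alpha|\nabla u|^pdx-\Bigl|\frac{k+\alpha-p}p\Bigr|^p\int_{\Omega_k}|y|^{\alpha-p}|u|^pdx,\qquad\alpha\ne p-k,
\]
with $\beta=q(n+\alpha-p)/p-n$. One takes $U=|y|^{(n+\alpha-p)/p}u$ and $\kappa=(k+\alpha-p)/p$. In particular, the corresponding levels are attained for all $p<q<p^*$.
\end{remark}

\section{Appendix}

\noindent\textbf{Proof of Lemma \ref{lem:R}.}
(i) With $v=-\kappa se$, we have
\[
R(s,\xi)=|v+\xi|^p-|v|^p-p|v|^{p-2}v\cdot\xi .
\]
By homogeneity, it suffices to compare this with $|\xi|^2$ on the compact set $|v|+|\xi|=1$. Where $|\xi|\le\frac14$, the segment from $v$ to $v+\xi$ lies in $\{\frac12\le|\cdot|\le1\}$. There the Hessian of $|\cdot|^p$ is bounded and uniformly positive definite, and Taylor's formula gives the comparison. Where $|\xi|\ge\frac14$, the expression is continuous, and positive by strict convexity. Since $|v|=|\kappa||s|$ with $\kappa\ne0$, (i) follows.

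(ii) By \eqref{null} and the mean value theorem,
\[
\bigl|\cR[U]-|\nabla U|^p\bigr|\le C\bigl(|U||\nabla U|^{p-1}+|U|^{p-1}|\nabla U|+|U|^p\bigr).
\]
Young's inequality gives both estimates.

(iii) Let $0<\tau\le\frac12$ and $\lambda=1/(1-\tau)\in(1,2]$. By convexity and (i),
\[
R(s,\lambda\xi)\le(2-\lambda)R(s,\xi)+(\lambda-1)R(s,2\xi)\le(1+C\tau)R(s,\xi).
\]
Using convexity and (i) once more, and choosing $\tau$ small in terms of $\delta$, we obtain
\[
R(s,\xi+\xi')\le(1-\tau)R(s,\lambda\xi)+\tau R(s,\xi'/\tau)\le(1+\delta)R(s,\xi)+C_\delta R(s,\xi').
\]
Now $X(\zeta^2U)=\zeta^2XU+2\zeta U\nabla\zeta$. By homogeneity,
\[
\cR[\zeta^2U]\le(1+\delta)\zeta^{2p}\cR[U]+C_\delta|U|^p\zeta^pR(\zeta,2\nabla\zeta).
\]
Finally, (i) gives $\zeta^pR(\zeta,2\nabla\zeta)\le C\zeta^p|\nabla\zeta|^2(\zeta+|\nabla\zeta|)^{p-2}$. If $p\ge2$, this is at most $C|\nabla\zeta|^2$, since $\zeta$ and $|\nabla\zeta|$ are at most one. If $p<2$, it is at most $C\zeta^{2p-2}|\nabla\zeta|^2\le C|\nabla\zeta|^2$.\hfill$\Box$

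\end{document}
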